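\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Extend}{\mathrm{Extend}}
\newcommand{\Stage}{\mathrm{Stage}}
\newcommand{\Grow}{\mathrm{Grow}}
\newcommand{\Explore}{\mathrm{Explore}}

\title{Near-Optimal Branch-and-Bound and Heap Selection in Constant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm for \emph{branch-and-bound} on a $p$-processor distributed-memory machine that uses constant space per processor and runs in $O((n/p)\log^3 n+h\log(np))$ time with high probability, where $n$ and $h$ are the size and height of the subtree that must be explored. This is within a polylogarithmic factor of the $\Omega(n/p+h)$ lower bound. The previous constant-space bound was off by a further factor of about $h$. The main ingredient is a sequential algorithm for \emph{explorable heap selection}. It finds the $n$-th smallest cost in $O(n\log n)$ expected time with $O(\log\log n)$ space, or in $O(n\log^{1+\epsilon}n)$ expected time with constant space, for any fixed $\epsilon>0$. The best previous algorithm takes $O(n\log^3 n)$ time and $O(\log n)$ space, and $\Omega(n\log n)$ time is necessary in constant space.
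\end{abstract}

\section*{Introduction}

Exact optimization methods search a tree of partial solutions that is generated on demand and is usually too large to store. Following \cite{KSW86}, we model it as a binary tree $\T$, possibly infinite, whose nodes $u$ have distinct costs $c(u)$ that increase away from the root. An algorithm starts from the root, obtains further nodes by moving to a child or to the parent, and uses costs only in comparisons.

We study two problems. \emph{Branch-and-bound} asks for the cheapest leaf. If its cost is $c^*$, we write $n$ and $h$ for the size and height of the subtree of nodes of cost at most $c^*$. All these nodes must be inspected, so $p$ processors need $\Omega(n/p+h)$ time. \emph{Explorable heap selection} asks for the $n$-th smallest cost, for a given $n$. It must be solved by a single agent that walks along the edges of $\T$ and cannot jump to stored nodes. In both problems the natural best-first strategy keeps the whole frontier of the search in memory. Our question is how much time is lost when only a few words are available.

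\subsubsection*{Previous work}
When each processor may store $\Omega(n/p)$ nodes, Karp and Zhang \cite{KZ93} solve branch-and-bound in $O(n/p+h)$ randomized exploration steps, and Herley et al.~\cite{HPP99} in deterministic time $O(n/p+h\log^2(np))$ on an EREW PRAM. Pietracaprina, Pucci, Silvestri and Vandin \cite{PPSV} considered constant space per processor. They obtained optimal time for backtrack search, in which the whole tree is visited, and time $O((n/p+h\log p)h\log^2 n)$ for branch-and-bound \cite[Corollary 1]{PPSV}. They left open whether the gap in the latter bound can be reduced.

For selection, Karp, Saks and Wigderson \cite{KSW86} achieved expected time $n2^{O(\sqrt{\log n})}$ with $O(\sqrt{\log n})$ space. Borst, Dadush, Huiberts and Kashaev \cite{BDHK} improved the time to $O(n\log^3 n)$ with $O(\log n)$ space, and proved that $\Omega(n\log_s n)$ expected time is required with space $s\ge2$. If arithmetic on costs is allowed, one can instead search on their numerical values, at a price that depends on their magnitude \cite{HLLOS}.

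\subsubsection*{Our Contribution}
We adopt the machine of \cite{PPSV}. In one step a processor performs $O(1)$ operations and may send and receive one message of $O(1)$ words. Messages that collide at a destination are lost. A word holds a node, a cost, or an integer of $O(\log(np))$ bits. For selection it holds only a cost or an integer of $O(\log n)$ bits. Drawing a random integer takes constant time. As in \cite{BDHK}, the tree is fixed before the algorithm starts. High probability means at least $1-n^{-b}$ for any fixed $b$.

We solve branch-and-bound, with constant space per processor, in time
\[
O\bigl((n/p)\log^3 n+h\log(np)\bigr)
\]
with high probability (Theorem~\ref{th:bb}). The result holds for every $p$, and $n$ and $h$ need not be known. Since $h\ge\log n-1$, the bound is never worse than that of \cite{PPSV}. For $h=\Theta(n^\epsilon)$ and $p=\Theta(n^{1-\epsilon})$, it lowers the time from $n^{2\epsilon}\,\mathrm{polylog}(n)$ to $O(n^\epsilon\log^3 n)$.

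For selection we obtain expected time $O(n\log n)$ with $O(\log\log n)$ space, and $O(n\log^{1+\epsilon}n)$ with constant space (Theorem~\ref{th:sel}). Each of these improves on \cite{BDHK} in both time and space. By the lower bound above, they are within factors $O(\log\log\log n)$ and $O(\log^\epsilon n)$, respectively, of the best time possible with their space.

Several ingredients come from earlier work. Testing a cost by a truncated depth-first visit, and searching with random splitters, go back to \cite{KSW86}. From \cite{BDHK} we take the idea that exploring a random part of the tree yields progress elsewhere at no charge, and Lemma~\ref{lem:slow} is a constant-space variant of their algorithm. Recursing only on subproblems that can improve the current bound is the principle of Chan's optimization technique \cite{C99}. We add a recursion on intervals of the depth-first tour in place of subtrees, an encoding of each stack frame in $O(\log\log n)$ bits, and a parallel scheme that forgets useful nodes only when it can retain many others.

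Section \emph{Space-Efficient Selection} contains the sequential algorithm, and Section \emph{Space-Efficient Branch-and-Bound} the parallel one. Section \emph{Conclusions} lists the remaining gaps. Logarithms are in base two.

\section*{Space-Efficient Selection}

Subsection \emph{Generic Strategy} describes a recursive algorithm with a stack of $O(\log n)$ words. Subsection \emph{Compressing the Stack} reduces its space.

\subsection*{Generic Strategy}

A depth-first visit meets a node three times: before, between and after its two (possibly empty) subtrees. We call these occurrences the first, middle and last \emph{corner} of the node, and order all corners in depth-first order. For a threshold $x\le\infty$, the \emph{$x$-tour} is the sequence of corners of the nodes of cost at most $x$. Each step of it either follows an edge or skips one subtree, so it can be walked in either direction in constant time per step.

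A \emph{window} $W$ is an interval of corners. A \emph{piece} is a pair $(W,x)$ such that both ends of $W$ lie on the $x$-tour. Its \emph{length} $|W|_x$ is the number of steps between them. A node is \emph{pending} in the piece if it lies in a subtree skipped by one of these steps. Equivalently, it has cost greater than $x$ and a corner in $W$, in which case all its corners are interior to $W$. For $y\ge x$, let $N_W(x,y)$ be the number of pending nodes of cost at most $y$. Then
\[
|W|_y=|W|_x+3N_W(x,y).
\]
Cutting a piece at corners of its tour partitions its pending nodes.

We use two constant-space primitives. A \emph{scan} computes $\min\{N_W(x,y),m\}$ in $O(|W|_x+m)$ time, by walking along the $y$-tour until $W$ ends or $m$ pending nodes are seen, and then walking back. Similar walks find the cheapest pending node, or sample uniformly among the objects counted. A \emph{bisection} finds the largest of $m$ costs that satisfies a monotone condition, by repeatedly testing a random undecided cost. It takes $O(\log(2m))$ enumerations and tests in expectation.

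The agent keeps track of its depth. It remembers a corner by its type and the cost of its node, and returns to it along the tour, searching in both directions with doubling if necessary. Thus no jumps are needed.

Fix a power of two $K\ge K_0$, where $K_0$ is a sufficiently large constant power of two, and let $\sigma_j=K^j$. Procedure $\Extend_j(W,x,\Delta)$ requires $|W|_x\le\sigma_j$ and $1\le\Delta\le\sigma_j$. It returns a value $y$, either $\infty$ or the cost of a pending node, such that
\begin{equation}\label{eq:spec}
N_W(x,y)\le2\sigma_j,\qquad\text{and}\qquad N_W(x,y)\ge\Delta\ \text{ unless }y=\infty .
\end{equation}
For $j\le1$ it raises the threshold to the next pending cost $\Delta$ times, returning $\infty$ if the pending nodes run out. For $j\ge2$ it starts with $y=x$ and, while $y<\infty$ and $N_W(x,y)<\Delta$, sets
\[
y\leftarrow\Stage_j\bigl(W,\,y,\,\min\{\Delta-N_W(x,y),\ \sigma_{j-1}/8\}\bigr).
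\]
If in the end $N_W(x,y)>2\sigma_j$, it samples among these $N_W(x,y)$ costs until it finds one of rank in $[\sigma_j,2\sigma_j]$, and returns that cost instead of $y$.

Procedure $\Stage_j(W,x,D)$ receives a piece of length at most $4\sigma_j$. It cuts the piece into $m=O(K)$ \emph{parts} of length at most $\sigma_{j-1}/2$. The cuts are a deterministic function of $(W,x)$ and are recomputed when needed. The procedure maintains two thresholds, initially $L=x$ and $U=\infty$, with $N_W(x,L)<D$. A part $V$ is a \emph{candidate} if $N_V(x,U)\ge3\sigma_{j-1}$. Scans enumerate the candidates in $O(\sigma_j)$ time. Put
\[
d_j=\left\lceil\frac{\sigma_{j-2}}{2(j-1)}\right\rceil,\qquad d=\min\{D,d_j\}.
\]
The following cases are applied until the procedure returns.

\smallskip
{\bf Case 1: at least two candidates.} A \emph{round} is executed. Two distinct candidates are chosen uniformly at random, and \emph{probes} are made until one fails. A probe picks one of the two, say $V$, by a fresh fair coin and computes $y=\Extend_{j-1}(V,L,d)$. If $N_W(x,y)<D$, it \emph{succeeds} and sets $L\leftarrow y$. Otherwise it \emph{fails} and sets $U\leftarrow y$.

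{\bf Case 2: one candidate $V$.} Set $U\leftarrow\Extend_{j-1}(V,L,D-N_W(x,L))$.

{\bf Case 3: no candidate.} Return $U$.

\begin{lemma}\label{lem:correct}
$\Extend_j$ satisfies \eqref{eq:spec}. The expected number of rounds in a stage is $O(\log K)$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j\le1$ being clear. The calls made by a stage are legal, since $|V|_L\le\sigma_{j-1}/2+3D\le\sigma_{j-1}$. For a candidate $V$, let $e(V)\le U$ be the pending cost of rank $3\sigma_{j-1}$ in $(V,x)$. The answer $y$ of a call on $V$ satisfies
\[
N_V(x,y)<D+2\sigma_{j-1}<3\sigma_{j-1}.
\]
Hence $y<e(V)$, and in particular $y$ is finite. So every update of $U$ decreases it, gives $N_W(x,U)\ge D$, and eliminates all candidates $V'$ with $e(V')\ge e(V)$. There are fewer than $D$ successful probes. The stage therefore ends, with $N_W(x,U)<3m\sigma_{j-1}=O(\sigma_j)$ and with $N_W(x,U)\ge D$ unless $U=\infty$. This proves \eqref{eq:spec}, and shows that the final sampling in $\Extend_j$ takes $O(1)$ trials in expectation.

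Suppose that a round starts with $k$ candidates, ranked by $e(\cdot)$. The larger of the two chosen ranks has mean $2(k+1)/3$, so at most $2k/3$ candidates survive in expectation. The probability of more than $t$ rounds is thus at most $m(2/3)^t$. \qed
\end{proof}

A constant-factor loss per level would make the running time polynomially larger than $n$. The next proof avoids it, because a probe advances on average by $3d/2$ nodes while paying recursively for only $d$.

\begin{lemma}\label{lem:time}
$\Extend_j(W,x,\Delta)$ takes $O(K\sigma_j+K^2j\Delta)$ expected time and $O(j+1)$ space.
\end{lemma}
\begin{proof}
Each frame has $O(1)$ words, which gives the space bound. Let $\kappa$ be a large absolute constant such that the expected work outside calls to $\Extend_{j-1}$ can be charged as $\kappa\sigma_j$ per probe and $\kappa\sigma_j$ per stage. Put $A=\kappa K$ and $B=8KA$. We prove by induction that the expected time is at most $A\sigma_j+Bj\Delta$. This is immediate for $j\le1$.

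For $j\ge2$ let $\tau=A\sigma_{j-1}=\kappa\sigma_j$ and $\beta=B(j-1)$. Since $j-1\le\sigma_{j-2}$, we have
\[
4\tau\le\beta d_j\le12\tau .
\]
Consider one stage. Let $R$ and $P$ be its numbers of rounds and probes, and let $G<D$ be the final value of $N_W(x,L)$. Given the past, a probe costs at most $2\tau+\beta d$ in expectation.

Suppose first that $d=d_j$. Give a failed probe credit $2d$, and a successful one credit $\min\{N_W(L,y),2d\}$, where $L$ is taken before the probe. The total credit is at most $G+2dR$. Before the coin of a probe is tossed, fix the answers $y_1\le y_2$ that the two parts would give. The answer $y_1$ earns at least $d$. The answer $y_2$ earns $2d$: if it succeeds, then so does $y_1$, and each of the two parts has at least $d$ pending costs in $(L,y_2]$. So the expected credit of each probe, given the past, is at least $3d/2$, and
\[
\tfrac32 d\,\E[P]\le\E[G]+2d\,\E[R].
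\]
As $2\tau+\beta d\le\frac32\beta d$, the probes cost at most $\beta\E[G]+24\tau\E[R]$ in total. If instead $d=D<d_j$, every probe fails, so $P=R$ and the same bound holds.

The rest of the stage, including Case 2, costs at most $2\tau+\beta(D-\E[G])$. By Lemma~\ref{lem:correct}, $24\E[R]+2\le K$ when $K_0$ is large enough. A stage therefore costs at most $\beta D+K\tau=\beta D+A\sigma_j$.

Within one call of $\Extend_j$ the values $D$ sum to at most $\Delta$, and all but the last equal $\sigma_{j-1}/8$. The total is at most
\[
\beta\Delta+(1+8\Delta/\sigma_{j-1})A\sigma_j=A\sigma_j+Bj\Delta .
\]
This completes the induction. \qed
\end{proof}

\subsection*{Compressing the Stack}

Let $\ell$ be the least power of two exceeding $2\log n+\ell_0$, for a large constant $\ell_0$, and assume $K\le\ell$. All sizes and depths below are $O(Kn)$, hence less than $2^\ell$. A string of $O(\ell)$ bits fits in $O(1)$ words.

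We make every procedure hand back its arguments together with its answer. Before a call, the caller can then replace its frame by a short description \emph{relative to the arguments of the callee}, and rebuild the frame on return. For this we need short descriptions of corners and of thresholds.

\paragraph*{Describing corners}
For a nonroot node $a$, let $2^i$ be the largest power of two dividing its depth, and let $a^+$ be its ancestor $2^i$ levels up. Let $\theta\ge1$ be an integer and $x\ge c(a)$. The first corner of $a$ is \emph{$\theta$-anchored at $x$} if, along the $x$-tour, it is at least $\theta$ steps away both from the last corner of $a$ and from the first corner of $a^+$. Exchanging ``first'' and ``last'' gives the definition for last corners. The first and last corners of the root are always anchored. An anchored corner remains anchored when $x$ increases or $\theta$ decreases.

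\begin{lemma}\label{lem:anchor}
(i) Let $\gamma$ be $\theta$-anchored at $x$, and let $\pi$ be within $s\ge\theta$ steps of $\gamma$ on the $x$-tour. Given $\pi$ and $x$, the corner $\gamma$ can be encoded in $O(\log(s/\theta)+\log\ell)$ bits, and decoded, in $O(s)$ time and constant space.

(ii) If $\lambda\ge\ell^2\theta$, a piece of length $s$ can be cut at $\theta$-anchored corners into $O(1+s/\lambda)$ parts of length at most $\lambda$. The parts can be enumerated deterministically in $O(s)$ time and constant space.
\end{lemma}
\begin{proof}
(i) Corners of the root get special codes. Otherwise one bit gives the type of $\gamma$, and by symmetry we assume that it is the first corner of $a$. Let $\mu$ be the earliest corner at or after $\gamma$ whose signed distance from $\pi$ is a multiple $t\theta$ of $\theta$. The code is $(t,i)$, with $i$ as above.

The corner $\mu$ is fewer than $\theta$ steps after $\gamma$, so its node $v$ is in the subtree of $a$. Consider the ancestors of $v$, including $v$, whose first corner is fewer than $\theta$ steps before $\mu$. They form a path that contains $a$ but not $a^+$. No depth strictly between those of $a^+$ and $a$ is divisible by $2^i$. Hence $a$ is the highest node of this path whose depth is divisible by $2^i$. It is found by walking back from $\mu$ and tracking depths.

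(ii) Call a node \emph{large} if it is the root or its first and last corners are at least $\theta$ steps apart. From any corner, climb to the lowest large ancestor $v$, adding up subtree sizes on the way. This takes $O(\theta)$ time and leads to a corner of $v$ at most $\theta$ steps away. If this is the middle corner, then either the left child of $v$ is large and its last corner is adjacent, or the first corner of $v$ is at most $\theta+1$ steps back. So we reach a first or last corner of a large node $a$.

While this corner is not anchored, move to the corresponding corner of $a^+$, which is also large. A move covers fewer than $\theta$ steps, so it requires $2^i<\theta$, and it increases $i$ or reaches the root. We therefore find an anchored corner within distance and time $O(\theta\log(2\theta))$. This distance is at most $\lambda/8$ for large $\ell_0$. Apply this search at the positive multiples of $\lfloor\lambda/2\rfloor$ along the piece, omitting those within $\lambda/4$ of its right end. \qed
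\end{proof}

\paragraph*{A slower algorithm}
We shall describe a threshold by its rank in a short window. To compute such thresholds we need a constant-space selection algorithm, for which any polylogarithmic overhead will do.

\begin{lemma}\label{lem:slow}
For $r=O(Kn)$, the $r$-th smallest cost of a heap-ordered binary tree can be found in $O(r\ell^8)$ expected time and constant space. The $r$-th smallest pending cost of a piece of length $s=O(Kn)$ can be found in $O((s+r)\ell^8)$ expected time and constant space. In both cases $\infty$ is returned if there is no such cost.
\end{lemma}
\begin{proof}
The second claim follows from the first. Form a path with one node per step of the piece, with increasing costs below all real ones, and hang from each node the subtree skipped by that step. A move in this tree is simulated in constant time, and we select rank $s+r$.

For the first claim, let $w_x(a)$ count the nodes of cost at most $x$ in the subtree of $a$. Call an integer \emph{short} if it has at most $3\log\ell+1$ significant bits. A short integer is stored in $O(\log\ell)$ bits, and rounding an integer down to a short $k$ loses less than $k/\ell^3$. Put $\Delta_k=\lceil k/\ell^2\rceil$.

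Procedure $\Grow(a,x,k)$ requires that $k$ be short, that $x$ be the $k$-th smallest cost in the subtree of $a$, and that a corner of $a$ be $\Delta_k$-anchored at $x$. It returns the cost of rank $k+\Delta_k$ in that subtree, or $\infty$. If $\Delta_k=1$ or the subtree is too small, $O(1)$ scans suffice and the call is \emph{trivial}.

Otherwise write $\Delta=\Delta_k\le2k/\ell^2$. Call a cost of the subtree \emph{good} if its rank there is at most $k+\Delta$; this is tested in $O(k)$ time. The at most $k+1$ maximal subtrees below $a$ with all costs above $x$ are the \emph{branches}. Start with $L=x$. While $w_L(a)<k+\Delta$, execute the following \emph{phase}.

Choose uniformly a branch that contains a good cost above $L$. To recognize these branches, find by bisection the largest good cost among the roots of the subtrees of $a$'s subtree that the $L$-tour skips. Let $b$ be the root of the chosen branch, set $L\leftarrow\max\{L,c(b)\}$, and repeat:
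\begin{enumerate}
\item While $w_x(b^+)-w_x(b)<w_L(b)/\ell^2$, set $b\leftarrow b^+$. Each test is a truncated visit of cost $O(k)$.
\item Round $w_L(b)$ down to a short $k'$. Find by bisection the $k'$-th smallest cost $x'$ in the subtree of $b$, and compute $y=\Grow(b,x',k')$.
\item If $y$ is good, set $L\leftarrow y$. Otherwise find by bisection the largest good cost in the subtree of $b$, assign it to $L$, and end the phase.
\end{enumerate}
When the phases are over, $L$ is returned.

\emph{Legality.} A phase starts with $w_x(b)=0$ and replaces $b$ at most $\ell$ times, while $w_L(b)$ never decreases. Hence $w_x(b)\le w_L(b)/\ell$. As long as $b$ is below $a$ we have $w_L(b)-w_x(b)\le\Delta$, so $w_L(b)\le2\Delta$. A replacement then leads to a node with $w_x<k$, which is again strictly below $a$. It follows that $w_x(b)<k'\le2\Delta$ and $x<x'\le L$.

On the $x'$-tour, the distance between the first corners of $b^+$ and $b$ and the distance between their last corners sum to at least $3(w_x(b^+)-w_x(b))\ge3\Delta_{k'}$. The first and last corners of $b$ are $3k'-1$ steps apart. So one of them is $\Delta_{k'}$-anchored at $x'$, as required. Moreover, $y$ exceeds $L$, because
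\begin{equation}\label{eq:gain}
k'+\Delta_{k'}-w_L(b)\ge(1-1/\ell)\Delta_{k'}.
\end{equation}

\emph{Space.} During the inner call we keep only $k$ and the code of the anchored corner of $a$, relative to the first corner of $b$ and to $x'$. This is $O(\log\ell)$ bits by Lemma~\ref{lem:anchor}. On return we decode $a$, and recover $x$ by bisection among the $O(k)$ costs up to $x'$ in its subtree. Step 3 does not use the old value of $L$. Since $k'\le4k/\ell^2$, there are $O(\ell/\log\ell)$ frames, hence $O(\ell)$ bits in all.

\emph{Time.} Order the branches by their largest good cost. A phase eliminates a uniformly chosen remaining branch and all earlier ones, so there are $O(\ell)$ phases in expectation. By \eqref{eq:gain}, a good answer multiplies $w_L(b)$ by at least $1+1/(2\ell^2)$, so a phase has $O(\ell^3)$ iterations. Apart from nontrivial inner calls, each iteration takes $O(k\ell)$ expected time. The total is $O(k\ell^5)=O(\Delta\ell^7)$.

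By \eqref{eq:gain} again, the values $\Delta_{k'}$ of the inner calls with a good answer sum to at most $\Delta/(1-1/\ell)$. Each phase has one other inner call, and if it is nontrivial then $\Delta_{k'}\le4\Delta/\ell^2$. The expected sum over all nontrivial inner calls is thus $(1+O(1/\ell))\Delta$. Over at most $\ell$ levels these factors multiply to $O(1)$, so $\Grow$ takes $O(\Delta\ell^8)$ expected time.

Finally, apply $\Grow$ repeatedly at the root, starting from $k=1$. After each call, round $k+\Delta_k$ down to a short integer and find the corresponding cost by bisection. This increases $k$ by at least $\Delta_k/2$. When $k\ge r$ or the answer is $\infty$, one more bisection completes the selection. \qed
\end{proof}

\paragraph*{Describing thresholds}
Call level $j$ \emph{high} if $\sigma_j\ge\ell^{18}$. For such a level put $\lambda_j=\sigma_j/\ell^{16}$ and $\theta_j=\sigma_j/\ell^{18}$. For a window $Z$, let $x_Z$ be the larger of the costs of its two ends. A \emph{pin} of level $j$ for $(W,x)$ is a pair $(Z,r)$ such that:
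\begin{itemize}
\item $Z\subseteq W$, the ends of $Z$ are $\theta_j$-anchored at $x$, and $|Z|_x\le2\lambda_j$;
\item $r$ is a multiple of $\theta_j$, and $x$ is the $r$-th smallest pending cost of $(Z,x_Z)$.
\end{itemize}
By Lemma~\ref{lem:slow}, $x$ is recovered from its pin in $O(\sigma_j)$ expected time. A threshold need not have a pin, but a slightly larger one does.

\begin{lemma}\label{lem:pin}
Let $j$ be high, let $|W|_x\le4\sigma_j$, and let the ends of $W$ be $\theta_j$-anchored at $x<\infty$. In $O(\sigma_j)$ expected time and constant space one can find $x'>x$ with $N_W(x,x')\le\sigma_j$ and, unless $x'=\infty$, a pin of level $j$ for $(W,x')$.
\end{lemma}
\begin{proof}
Cut the piece at $\theta_j$-anchored corners into $O(\ell^{16})$ parts of length at most $\lambda_j$. For a part $Z$, let $r_Z$ be the least multiple of $\theta_j$ greater than $N_Z(x_Z,x)$. Let $z_Z$ be the pending cost of rank $r_Z$ in $(Z,x_Z)$, or $\infty$ if there is none. Take $x'=\min_Z z_Z$. Every part has $N_Z(x,x')\le\theta_j$, so $N_W(x,x')=O(\sigma_j/\ell^2)$, which is at most $\sigma_j$. If $x'$ is finite, the minimizing part gives a pin.

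The minimum is computed in two passes. The first evaluates each $z_Z$ independently with probability $\ell^{-8}$, using Lemma~\ref{lem:slow}. The second tests by a scan, in $O(\lambda_j)$ time per part, whether $z_Z$ is finite and at most the current minimum, and evaluates it only in that case. In the order of the values $z_Z$, the expected number of parts up to the first sampled one is at most $\ell^8$. Hence there are $O(\ell^8)$ evaluations in expectation, each of expected cost $O(\lambda_j\ell^8)$. \qed
\end{proof}

\begin{theorem}\label{th:sel}
For every power of two $K$ with $K_0\le K\le\ell$, explorable heap selection has a Las Vegas algorithm with expected time $O(K^2n\log n)$ and space $O(1+\log\log n/\log K)$. In particular, it can be solved in $O(n\log n)$ expected time with $O(\log\log n)$ space, and in $O(n\log^{1+\epsilon}n)$ expected time with constant space for any fixed $\epsilon>0$.
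\end{theorem}
\begin{proof}
Let $n\ge2$, let $W$ span the corners of the root, and let $x$ be the cost of the root. Call $\Extend_j(W,x,n)$ for the least $j$ with $\sigma_j\ge n$. There are $O(Kn)$ costs up to its answer, and they include the $n$ smallest (or all costs, if the tree is smaller). A bisection finishes the selection. The time bound follows from Lemma~\ref{lem:time}.

The outermost frame, and the frames of the $O(1+\log\ell/\log K)$ levels that are not high, are stored in full. For every other call, at a high level $j$, we arrange that the ends of its window are $\theta_j$-anchored, that its threshold comes with a pin of level $j$, and that its third argument is a multiple of $\theta_j$. Three changes achieve this.

\begin{enumerate}
\item When $j-1$ is high, $\Stage_j$ cuts at $\theta_{j-1}$-anchored corners, using Lemma~\ref{lem:anchor}.
\item Before a call at a high level, Lemma~\ref{lem:pin} raises the threshold of the callee's piece to some $x'$. In $\Extend_j$ we set $y\leftarrow x'$, and start the stage only if the loop condition still holds. In $\Stage_j$, if $N_W(x,x')\ge D$, we skip the call and use $x'$ as its answer. Otherwise we set $L\leftarrow x'$ and make the call.
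\item The third argument is rounded up. Its upper limit, $\sigma_j$ or $\sigma_{j-1}/8$, is a multiple of $\theta_j$ and so is still respected.
\end{enumerate}

The earlier proofs remain valid. A skipped call on a part $V$ has $N_V(x,x')<3\sigma_{j-1}$ and $N_W(x,x')\ge D$, which is all that Lemma~\ref{lem:correct} uses about an update of $U$. A probe still either fails or gains at least $d$ nodes in its part, which is all that the credit argument uses. Pinning adds $O(\sigma_j)$ expected work per probe and per stage. Rounding adds $O(Bj\theta_j)$ to the recursive cost of a probe or stage, which is less than $\sigma_j$ because $K,j\le\ell$. Both are absorbed in $\kappa$.

Consider a frame at a high level $j$ that makes a call on $(W',x')$. We have $W'\subseteq W$, $x'\ge x$ and $|W|_{x'}=O(\sigma_j)$. By Lemma~\ref{lem:anchor}, the ends of $W$ and of the window of its pin have codes of $O(\log\ell)$ bits, relative to the left end of $W'$ and to $x'$. The rank in the pin and the third argument are multiples of $\theta_j$ of size $O(\sigma_j)$, so they also take $O(\log\ell)$ bits. The same holds for the indices of the two parts in the current round and for the program counter.

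Nothing else is needed on return. The threshold $x$ is recovered from its pin, and the parts are recomputed from $(W,x)$. The value $L$ equals $x'$, which the callee hands back. The old $U$ is overwritten before it is read again, and so is $y$ in $\Extend_j$. Encoding and rebuilding take $O(\sigma_j)$ expected time, again absorbed in $\kappa$. The compressed frames occupy $O((1+\log_K n)\log\ell)$ bits, which gives the space bound.

For the last claims take $K=K_0$ and $K=\Theta(\log^{\epsilon/2}n)$, where we may assume $\epsilon\le1$. \qed
\end{proof}

\section*{Space-Efficient Branch-and-Bound}

We now let many processors extend disjoint pieces. Since only $O(p)$ pieces can be stored, adjacent ones must be merged from time to time under a common threshold, and this forgets explored nodes. We first give a procedure that makes progress in spite of the loss, and then derive the branch-and-bound algorithm. The procedure uses the uncompressed version of $\Extend$ with $K=K_0$.

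\subsubsection*{Parallel Exploration}
A \emph{family} is a set of pieces whose windows have disjoint interiors. A node is pending in a family if it is pending in one of its pieces. A family $\G$ \emph{refines} $\F$ if it is obtained by tiling each window of $\F$ with pieces whose thresholds are no smaller. Every node pending in $\G$ is then pending in $\F$. The other pending nodes of $\F$ have been \emph{absorbed}, and each adds three steps to the total length.

Fix integers $J,q\ge1$. For $0\le j\le J$ put $\sigma=2^j$ and $\delta=\lceil\sigma/J\rceil$. Procedure $\Explore_j$ receives a family of at most $3q$ pieces of length at most $14K\sigma$, and returns a refinement of it. It is built from two phases.

\paragraph*{Growth phase}
Cut the current pieces into pieces of length at most $\sigma$. On each piece $(W,x)$ with $x<\infty$, run $\Extend_i(W,x,\delta)$ in parallel, where $i$ is least with $K^i\ge\sigma$. By Lemma~\ref{lem:time}, a run takes $O(\sigma+j\delta)=O(\sigma)$ expected time. Stop the runs after $C_1\sigma$ steps, for a large constant $C_1$. A piece whose run has finished takes the answer as its threshold. The others are \emph{late} and stay unchanged. If more than $q$ pieces are late, discard the results and try again. For $j=0$ the runs are deterministic and no piece is late.

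Consider the finite answers, which are distinct. If there are at most $2q$ of them, let $U=\infty$. Otherwise sample among them until a value $U$ of rank in $[q,2q]$ is found. A piece is \emph{active} if it is late or has a finite answer at most $U$. The following properties hold.
\begin{enumerate}
\item[(a)] There are at most $3q$ active pieces, and every piece has length at most $7K\sigma$.
\item[(b)] Every piece that is not active has threshold at least $U$.
\item[(c)] If $U<\infty$, the phase absorbed at least $q\delta$ nodes of cost at most $U$.
\end{enumerate}

\paragraph*{Merging phase}
This phase follows a growth phase, whose value $U$ it uses. If at most $2q\sigma$ nodes have been absorbed since the current call of $\Explore_j$ began, let $U'=\infty$. Otherwise sample among their costs until a value $U'$ of rank in $[q\sigma,2q\sigma]$ is found. Put $Y=\min\{U,U'\}$.

The nodes absorbed in this call whose cost exceeds $Y$ are now made pending again. An input piece with threshold at least $Y$ is restored. For any other input piece, concatenate the tours of its tiles and delete the corners of cost greater than $Y$. Tiles with threshold below $Y$ lose nothing and are kept; by (b) they are active. Each remaining maximal stretch of tiles now consists exactly of the corners of the $Y$-tour in that interval, and its ends survive. It becomes one piece with threshold $Y$. Finally, all pieces are cut at every $\sigma$-th step.

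\medskip
If $j>0$, procedure $\Explore_j$ first does the following twice: it executes a growth phase, calls $\Explore_{j-1}$ on the active pieces, and replaces them by the result. These calls are legal by (a). Then, for every $j\ge0$, it executes a growth phase and a merging phase, and returns.

\begin{lemma}\label{lem:impl}
There is a constant $C$ such that, if $p\ge Cq(J+1)$, then $\Explore_J$ runs in constant space per processor. Apart from its recursive calls, a call of $\Explore_j$ consists of $O(1)$ tasks, each repeated until it succeeds. A trial takes $O(2^j+\log p)$ time and, given the past, succeeds with probability bounded below by a positive constant.
\end{lemma}
\begin{proof}
The output of a call has at most $2q\sigma$ absorbed nodes, so its total length is at most $(42K+6)q\sigma$. Before the final cutting it has at most $9q$ pieces, since there are at most $3q$ input pieces and $3q$ kept tiles. The output thus has at most $(42K+15)q$ pieces of length at most $\sigma$, whatever happened in the recursive calls. Within a call all pieces have length $O(\sigma)$, each of the at most three growth phases multiplies their number by $O(1)$, and each recursive call adds $O(q)$. A call therefore holds $O(q)$ pieces at any time, with a constant independent of $j$ and of $C_1$.

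For $C_1$ large enough, Markov's inequality bounds the expected number of late pieces by $q/2$. So at most $q$ are late with probability at least $1/2$. The values $U$ and $U'$ are sampled among $O(q)$ and $O(q\sigma)$ costs, respectively, so each sample has a suitable rank with constant probability.

Each of the $J+1$ levels has its own block of $O(q)$ processors. They store its input pieces and its current pieces in left-to-right order, each current piece being tagged with the input piece that contains it. The control stack has $O(1)$ bits per level. Only one level works at a time, so each running piece can be given a private group of $J+1$ processors to hold the $O(J)$ words of $\Extend$. An access to these words takes $O(1)$ steps, and no messages collide.

Counting, sampling and ranking need a walk of $O(\sigma)$ steps in each piece, followed by prefix sums and broadcasts, which take $O(\log p)$ steps on a fixed binary tree. An absorbed node is counted at its first corner and is recognized by the input threshold in the tag. A merged stretch is never walked by a single processor. Each tile counts its surviving corners, obtains their positions by segmented prefix sums, and reports the $O(1)$ new ends that it contains. The ends are ranked and sent to the slots of the new pieces. The same method handles cutting and the exchange of pieces between levels. Each exchange consists of $O(1)$ rounds of messages with distinct destinations. \qed
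\end{proof}

Call a node \emph{useful} if its cost is at most $c^*$. Let $\phi(\F)$ be the least depth of a useful node pending in $\F$, or $\infty$ if there is none. Refinement cannot decrease $\phi$. Although the procedure does not know $c^*$, it always makes progress in depth or in the number of useful nodes.

\begin{lemma}\label{lem:progress}
Suppose that $\Explore_j$ turns $\F$ into $\G$, and that $g$ useful nodes are pending in $\F$ but not in $\G$. Then
\[
\phi(\G)+Jg/q\ \ge\ \phi(\F)+2^j .
\]
\end{lemma}
\begin{proof}
The claim holds if $\phi(\G)=\infty$. It also holds if $g\ge q\delta$, since $J\delta\ge2^j$. If $Y\le c^*$, the merging phase retains at least $q\delta$ absorbed nodes of cost at most $Y$, by (c) or by the choice of $U'$, and we are done. So assume $Y>c^*$. Then merging makes no useful node pending again, and it suffices to prove the claim for the family held just before merging.

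We use induction on $j$. For $j=0$ the growth phase works on pieces of length one. The pending nodes of such a piece, if any, form one subtree, and its root is absorbed. Hence $\phi$ increases by at least one.

Let $j>0$. If one of the first two growth phases has $U\le c^*$, then $g\ge q\delta$ by (c). Otherwise, by (b), at each of the two recursive calls all useful pending nodes lie in active pieces. So the value of $\phi$ for the whole family equals its value for the input of that call before it, and its value for the output after it. Adding the two inductive inequalities proves the claim. \qed
\end{proof}

\subsubsection*{Branch-and-Bound}
We may assume that the root is not a leaf. Two searches are run in alternate steps, and the algorithm stops when either of them finishes.

The first search tries $J=1,2,\ldots$ with $q_J=\lfloor p/(C(J+1))\rfloor$, as long as $q_J\ge1$. It runs $\Explore_J$ on the single piece that spans the corners of the root and has the cost of the root as threshold. It then finds the cheapest leaf on the tours of the output, and the cheapest pending node. If such a leaf exists and is cheaper than every pending node, it is returned.

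The second search covers small $p$. For $r=2,4,8,\ldots$, every processor independently runs the constant-space algorithm of Theorem~\ref{th:sel}, with $\epsilon=1$, to select rank $r$. The runs are stopped after twice the bound on their expected time, and repeated until one finishes. The $r$ cheapest nodes (or all nodes, if there are fewer) are then scanned. If they include a leaf, the cheapest such leaf is returned.

\begin{theorem}\label{th:bb}
For every $p\ge1$, the algorithm finds the cheapest leaf using constant space per processor. With high probability it takes $O((n/p)\log^3 n+h\log(np))$ parallel steps.
\end{theorem}
\begin{proof}
Either search returns a leaf only after inspecting all cheaper nodes, so the answer is correct. The space bound follows from Lemma~\ref{lem:impl} and Theorem~\ref{th:sel}. Let $C_2$ be a large constant.

Suppose that $p<C_2\log n$. The second search ends with $r<2n$, and each repetition fails with probability at most $2^{-p}$. With high probability, every value of $r$ needs $O((\log n)/p)$ repetitions, each of $O(r\log^2r+\log p)$ steps. The total is $O((n/p)\log^3n)$.

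Suppose now that $p\ge C_2\log n$. Let $J^*$ be the least $J$ with $2^J\ge Jn/q_J+h$. For $C_2$ large enough it exists, with $J^*=O(\log n)$ and $q_{J^*}\ge1$. For $J\le J^*$ we have $q_J=\Omega(p/J)$, so minimality gives
\[
2^{J^*}=O\bigl((n/p)\log^2n+h\bigr).
\]
Initially $\phi\ge1$, and there are only $n$ useful nodes. By Lemma~\ref{lem:progress}, the output of $\Explore_{J^*}$ has $\phi>h$. Thus no useful node is pending, and the first search stops by this point.

In $\Explore_J$ there are $2^{J-j}$ calls at level $j$. By Lemma~\ref{lem:impl}, the time spent on all $J\le J^*$ is stochastically dominated by a sum $\sum_i w_iX_i$, where the $X_i$ are independent geometric variables with a constant success probability, and
\[
S=\sum_iw_i=O\bigl(2^{J^*}(J^*+\log p)\bigr),\qquad w=\max_iw_i=O(2^{J^*}+\log p).
\]
Choose a constant $\eta>0$ with $\E[e^{\eta X_i}]\le e$. Jensen's inequality gives $\E[e^{\eta w_iX_i/w}]\le e^{w_i/w}$, and Markov's inequality then gives
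\[
\Pr\Bigl[\,\sum_iw_iX_i\ge(S+tw)/\eta\,\Bigr]\le e^{-t}.
\]
Take $t=b\ln n$. Since $\log n=O(h)=O(2^{J^*})$, the time is $O(2^{J^*}\log(np))$ with probability at least $1-n^{-b}$. Finally, $(n/p)\log^2n\log(np)$ is $O((n/p)\log^3n)$ when $p\le n^2$, and $O(\log p)$ otherwise. \qed
\end{proof}

\section*{Conclusions}

Constant space per processor suffices to solve branch-and-bound within a polylogarithmic factor of the optimal time, whatever the height of the tree. We have not attained $O(n/p+h)$. The three logarithmic factors on $n/p$ come from sequential selection, from the number of levels of $\Explore$, and from dividing the memory among those levels. We do not know whether any of them is necessary. The lower bound of \cite{BDHK} concerns exact selection by a walking agent and does not apply to branch-and-bound.

For selection, the remaining question is whether $O(n\log n)$ time and constant space can be achieved together, which would match that lower bound. Our method would do so if its frames could be shortened from $O(\log\log n)$ bits to $O(1)$ bits on average.

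\end{document}
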